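\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Er}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\title[Growth versus choice]{Growth versus choice: the order of the percolation transition in randomly grown graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of the percolation transition in randomly grown graphs whose edges are chosen by comparing component sizes. Each step adds a vertex and, with probability $\delta$, an edge. To place the edge, $\ell$ sampled vertices are listed by decreasing component size, and the $i$-th is joined to the $j$-th with probability $p_{ij}$, $i<j$. Let $m$ be the least $j$ that is used. If $p_{1m}>0$, as for the adjacent edge rule, the giant component at $\delta_c+\eps$ has density $\exp(-(A+o(1))/\sqrt\eps)$. If $p_{1m}=0$, its density lies between two powers of $\eps$. This explains the opposite conclusions reached in the physics literature. The proof rests on a comparison principle for the component sizes and on a reduction to Kosterlitz's flow equations.
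\end{abstract}
\maketitle

\section{Introduction}

We study the competition between two mechanisms that alter the birth of the giant component in opposite ways. The first is growth. In the model of Callaway, Hopcroft, Kleinberg, Newman and Strogatz~\cite{CHKNS}, every step brings a new vertex and, with probability $\delta$, an edge between two uniformly chosen vertices. At $\delta=1/8+\eps$ the giant component has density $\exp(-\Theta(\eps^{-1/2}))$. This was predicted in~\cite{CHKNS,DMS} and treated rigorously in~\cite{Durrett,BJR,Riordan}; see~\cite{JMM} for the critical window. We say that a transition has \emph{infinite order} if the density is $O(\eps^k)$ for every $k$. The second mechanism is choice. On a fixed vertex set, selecting each edge from several candidates can make the transition extremely abrupt~\cite{ADS,DM,dC}, although it remains continuous~\cite{RW}.

The two were combined in 2013, with opposite outcomes. Vijayaraghavan, No\"el, Waagen and D'Souza~\cite{VNWD} reported that ``growth dominates choice'': competition between edges delays the transition but leaves it of infinite order. Yi, Jo, Kim and Son~\cite{YJKS}, using the rule of~\cite{dC}, found a power law with exponent near $1/2$. Oh, Son and Kahng~\cite{OSK1,OSK2} also found power laws, and derived relations between the exponents from a scaling ansatz. These works are numerical or heuristic, while the rigorous treatments of growing graphs use an independence between edges that choice destroys. We know of no published proof of either conclusion for a rule with choice, nor of a criterion that decides between them.

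We give such a criterion for the rules that only compare component sizes, and find the leading asymptotics in the infinite-order case. A \emph{rank rule} consists of an integer $\ell\ge2$ and a probability vector $(p_{ij})_{1\le i<j\le\ell}$. Fix $\delta\in(0,1]$ and let $G_1$ be a single vertex. To obtain $G_{n+1}$, first perform the following \emph{edge step} with probability $\delta$. Sample $\ell$ independent uniform vertices of $G_n$ and list them by decreasing component size, breaking ties uniformly at random. Then choose $(i,j)$ with probability $p_{ij}$ and join the $i$-th vertex to the $j$-th. Loops and multiple edges are allowed. Finally, in either case, add an isolated vertex. Set
\[
m=\min\{j: p_{ij}>0\text{ for some }i\},\qquad d=m-1,
\]
and let $L_1(n)\ge L_2(n)$ be the two largest component sizes of $G_n$.

\begin{theorem}\label{thm:main}
For every rank rule there are a continuous nondecreasing function $\rho$ and a number $\delta_c\in(0,1)$, with $\rho(\delta)>0$ exactly when $\delta>\delta_c$, such that $L_1(n)/n\to\rho(\delta)$ and $L_2(n)/n\to0$ almost surely.
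\begin{enumerate}
\item[(i)] If $p_{1m}>0$, there is $A\in(0,\infty)$ such that, as $\eps\downarrow0$,
\[
\rho(\delta_c+\eps)=\exp\Big(-\frac{A+o(1)}{\sqrt\eps}\Big).
\]
\item[(ii)] If $p_{1m}=0$, there are $c,C,K\in(0,\infty)$ such that, for small $\eps>0$,
\[
c\,\eps^{K}\le\rho(\delta_c+\eps)\le C\eps^{1/m}.
\]
\end{enumerate}
\end{theorem}

The two cases can also be told apart at the critical point itself. Let $T_n(x)$ be the fraction of vertices of $G_n$ in components of size greater than $x$, and put $h_0=\frac\ell2\binom{\ell-1}{d}p_{1m}$.

\begin{theorem}\label{thm:tail}
Almost surely $T_n(x)$ converges for every $x$ to a deterministic limit $T(x)$. At $\delta=\delta_c$, as $x\to\infty$,
\[
T(x)\sim\Big(\frac{d}{(d+1)^2\delta_ch_0\,x\log^2x}\Big)^{1/d}\ \text{ if }p_{1m}>0,\qquad
T(x)\asymp x^{-1/d}\ \text{ if }p_{1m}=0.
\]
\end{theorem}

We know of no coupling of the graphs at different values of $\delta$ under which components only grow. Our substitute is a comparison principle for their limits. A \emph{profile} is a nonincreasing function $T:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1)$ and is constant on each interval $[s,s+1)$, $s\in\mathbb N$. Its quantile function $\phi(r)=\#\{s\ge0:T(s)>r\}$ satisfies $\phi(r)>x$ if and only if $r<T(x)$. Let $r_1,\dots,r_\ell$ be independent and uniform on $(0,1)$, with order statistics $r_{(1)}<\dots<r_{(\ell)}$. Choose $(i,j)$ with probability $p_{ij}$, and let $(R,R')$ be $r_{(i)},r_{(j)}$ in uniformly random order. Define
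\[
U=\phi(R),\qquad V=\phi(R'),\qquad J_s(T)=2\,\E[U;\ U\le s<U+V].
\]
For $T=T_n$, the pair $(U,V)$ has the law of the component sizes at the ends of the next edge. Thus $J_s$ measures the flow of vertices past size $s$.

\begin{proposition}\label{prop:comp}
For each $\delta\in(0,1]$ there is a unique profile $T=T^\delta$ with
\begin{equation}\label{eq:flux}
T(s)=\delta J_s(T)\qquad(s=1,2,\dots).
\end{equation}
It is positive, and $T(1)<1$. If a profile $S$ satisfies $S(s)\le\delta J_s(S)$ for all $s\ge1$, then $S\le T$. In particular, $T^\delta$ is nondecreasing in $\delta$.
\end{proposition}

\subsection*{Proof approach and organization}

In Section~\ref{sec:comp} we prove Proposition~\ref{prop:comp} and the laws of large numbers, with $\rho=T(\infty)$. The rest of the paper is an analysis of \eqref{eq:flux}. The flux form of a coagulation equation, and the separation of mergers with much smaller partners, are standard devices in that subject (see~\cite{Leyvraz}).

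Here is the informal picture. A large component grows like $n^\alpha$ by absorbing components of size less than $x$, where $\alpha=\alpha(x)$ increases with $x$. The critical value of $\alpha$ is $\alpha_c=d/(d+1)$. In Section~\ref{sec:apriori} we turn this into criteria for $\rho>0$ and for $\rho=0$.

If $p_{1m}=0$, mergers of comparable components carry a fixed share of the critical flux. In Section~\ref{sec:finite} we use this to build a subsolution that gains a power of $x$ on the critical profile.

If $p_{1m}>0$, these mergers are only a correction. With $t=\log x$, $\xi=\alpha-\alpha_c$ and $y$ roughly proportional to $xT(x)^d$, one finds
\[
\dot\xi\approx y,\qquad \dot y\approx2\kappa\xi y,\qquad \kappa=\frac{(d+1)^2}{2d}.
\]
These are Kosterlitz's equations~\cite{Kosterlitz}. They conserve $I=y-\kappa\xi^2$, and for small $I>0$ they take time about $\pi/\sqrt{\kappa I}$ to pass the origin. Section~\ref{sec:infinite} makes this rigorous. The main difficulty is to show that $I$ is asymptotic to a \emph{positive} multiple of $\delta-\delta_c$, although neither $\delta_c$ nor the critical profile is explicit. The comparison principle supplies the positivity.

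\section{Discussion}

Table~\ref{tab} lists some standard rules. The \emph{adjacent edge rule}~\cite{DM} with $k$ candidates samples $v_0,\dots,v_k$ and joins $v_0$ to whichever of the others has the smallest component. The position of $v_0$ in the list is uniform, so this is a rank rule with $m=\ell=k+1$ and $p_{1m}>0$. The \emph{minimal rule}~\cite{OSK1} has $p_{\ell-1,\ell}=1$. The \emph{da Costa rule}~\cite{dC} samples two groups of $k$ vertices and joins a vertex of smallest component from each group. It has $m=\ell=2k$, and $p_{im}=0$ for $i<k$.

\begin{table}[h]
\begin{tabular}{l|ccc}
rule & $m$ & transition & order of the critical tail\\ \hline
no choice & $2$ & infinite order & $(x\log^2x)^{-1}$\\
adjacent edge & $k+1$ & infinite order & $(x\log^2x)^{-1/k}$\\
minimal, $\ell\ge3$ & $\ell$ & finite order & $x^{-1/(\ell-1)}$\\
da Costa, $k\ge2$ & $2k$ & finite order & $x^{-1/(2k-1)}$
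\end{tabular}
\smallskip
\caption{Consequences of Theorems~\ref{thm:main} and~\ref{thm:tail}. The first row is classical. The last two tail exponents were predicted in~\cite{OSK1,OSK2}.}\label{tab}
\end{table}

So growth does dominate choice for the adjacent edge rule, with any number of candidates, but not in general. The criterion is sensitive to small changes of the rule. For $\ell=3$, $p_{13}=q$ and $p_{23}=1-q$, the order is finite only at $q=0$. For $\ell=4$, $p_{23}=q$ and $p_{14}=1-q$, it is infinite only at $q=0$. In particular, it is not enough that the largest sampled component is sometimes used.

The constant $A$ is obtained as a limit, and we have no closed form for it in general. In case (ii) we do not prove that $\log\rho/\log\eps$ converges. The product and sum rules of~\cite{ADS} are not rank rules, and our comparison principle does not cover them. In case (i) we expect $L_1(n)=n^{d/(d+1)+o(1)}$ at $\delta_c$.

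\section{Comparison and convergence}\label{sec:comp}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on the rule.

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $\phi_s(r)=\phi(r)\wedge s=\sum_{u=0}^{s-1}\1\{r<T(u)\}$ and
\[
\Phi_s(\tau;T)=2\,\E\big[\phi_s(R);\ R\ge\tau,\ \phi_s(R)+\phi_s(R')>s\big].
\]
Since $U\ge1$, and $U\le s$ exactly when $R\ge T(s)$, we have $J_s(T)=\Phi_s(T(s);T)$. The function $\Phi_s$ depends only on $\tau$ and $T(0),\dots,T(s-1)$. It is continuous in these variables, nonincreasing in $\tau$, and nondecreasing in the others.

Suppose that $T(0)\ge\dots\ge T(s-1)>0$ have been constructed. Then $\tau-\delta\Phi_s(\tau;T)$ is strictly increasing in $\tau$ and negative at $0$. For $s=1$ it is positive at $\tau=1$. For $s\ge2$ it is nonnegative at $\tau=T(s-1)$, because $\Phi_s\le\Phi_{s-1}$ there. Its unique zero is $T(s)$.

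If $S\le T$ on $\{0,\dots,s-1\}$, then $S(s)\le\delta\Phi_s(S(s);S)\le\delta\Phi_s(S(s);T)$, and so $S(s)\le T(s)$. The comparison follows by induction.
\end{proof}

From now on $T=T^\delta$ and $\rho=\rho(\delta)=\lim_{x\to\infty}T(x)$. Let $F(a,b)=\Pr[R<a,R'<b]$. This function is symmetric and nondecreasing.

\begin{lemma}\label{lem:F}
For $0\le a\le b\le1$ we have $F(a,b)=a\,h(b)+Q(a,b)$, where
\[
h(b)=\frac\ell2\sum_jp_{1j}\Pr[\operatorname{Bin}(\ell-1,b)\ge j-1]=h_0b^d+O(b^{d+1})
\]
and $Q$ is a polynomial whose monomials are all at most $a^2b^{d-1}$. Moreover $F(a,a)\asymp a^m$ and $\frac{\mathrm d}{\mathrm da}F(a,a)\ge ca^d(1-a)^{\ell-m}$.
\end{lemma}

\begin{proof}
If $N_a$ is the number of the $r_q$ below $a$, then
\[
2F(a,b)=\sum_{i<j}p_{ij}\big(\Pr[N_a\ge i,N_b\ge j]+\Pr[N_a\ge j]\big).
\]
This is a combination of terms $a^k(b-a)^{l}(1-b)^{\ell-k-l}$ with $k\ge1$ and $k+l\ge m$. Terms with $k=1$ arise only from $i=1$, and the coefficient of $a$ is $h(b)$. All other monomials are divisible by $a^2$ and have degree at least $m$. Finally, $F(a,a)=\sum p_{ij}\Pr[r_{(j)}<a]$, which gives the last two claims.
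\end{proof}

It is convenient to integrate \eqref{eq:flux}. Define
\[
W(x)=\delta\int_0^xF(T(u),T(x-u))\,du,\qquad \sigma=\delta F(\rho,\rho).
\]

\begin{lemma}\label{lem:W}
For $x\ge1$, with derivatives taken away from the integers,
\begin{gather}
xW'(x)=W(x)-T(x),\label{eq:ode}\\
W(x)=\sigma x+x\int_x^\infty\frac{T(u)}{u^2}\,du\le\sigma x+T(x),\qquad
\sigma=\delta-\int_1^\infty\frac{T(u)}{u^2}\,du,\label{eq:sigma}\\
0\le T(x)-\rho\le C(\delta x)^{-1/d}.\label{eq:unif}
\end{gather}
Each $T(x)$ is a smooth function of $\delta$, and $\rho$ is continuous and nondecreasing.
\end{lemma}

\begin{proof}
Since $F(T(u),T(x-u))=\Pr[U>u,V>x-u]$, we have $W=\delta\,\E g$, where $g(x)=(U\wedge x+V\wedge x-x)_+$. For $s<x<s+1$,
\[
g(x)-xg'(x)=\big(U\1\{U\le s\}+V\1\{V\le s\}\big)\1\{U+V>s\}.
\]
Taking expectations gives \eqref{eq:ode}, that is, $(W/x)'=-T/x^2$. As $W(1)=\delta$ and $W(x)/x\to\sigma$, we obtain \eqref{eq:sigma}.

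By monotonicity, $W(x)\ge\delta xF(T(x),T(x))$. Also $T(x)\le T^1(1)<1$. So \eqref{eq:sigma} and Lemma~\ref{lem:F} give
\[
T(x)\ge c\delta x\,(T(x)^m-\rho^m)\ge c\delta x\,T(x)(T(x)-\rho)^d,
\]
which is \eqref{eq:unif}.

On $(s,s+1)$, equation \eqref{eq:ode} says $T(s)=(s+1)W(s)-sW(s+1)$. Hence $T(s)+2\delta sF(T(s),1)$ is a polynomial in $\delta$ and $T(1),\dots,T(s-1)$. Smoothness follows by induction from the implicit function theorem. Then $\rho$ is continuous by \eqref{eq:unif}.
\end{proof}

\begin{proposition}\label{prop:lln}
Almost surely $T_n(s)\to T(s)$ for all $s$, $L_1(n)/n\to\rho$ and $L_2(n)/n\to0$.
\end{proposition}

\begin{proof}
The first claim is a one-dimensional stochastic approximation (see~\cite{Pemantle}). Assume it for sizes below $s$, and write $\tau_n=T_n(s)$. The increments of $n\tau_n$ lie in $[0,2s]$. Two sampled vertices share a component of size at most $s$ with probability $O(s/n)$, so the conditional mean increment is $\delta J_s(T_n)+O(s^2/n)$. Therefore
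\[
\tau_{n+1}-\tau_n=\frac{\delta\Phi_s(\tau_n;T)-\tau_n+o(1)+M_{n+1}}{n+1},
\]
where the $M_n$ are bounded martingale differences. The series $\sum M_n/n$ converges almost surely. When $|\tau_n-T(s)|\ge\eta$, the drift $\delta\Phi_s(\tau_n;T)-\tau_n$ points towards $T(s)$ and has size at least $\eta$. So $\tau_n$ comes within $\eta$ of $T(s)$ infinitely often, and eventually cannot move from there to distance $2\eta$. Thus $\tau_n\to T(s)$.

Since $L_1+L_2\le2s+nT_n(s)$ for every $s$, it remains to show that $\liminf L_1(n)/n\ge\rho$. We count components. Their number is $n(1-\int_1^\infty T_n(u)u^{-2}du)$, which is $(1-\delta+\sigma+o(1))n$ by \eqref{eq:sigma}. It also equals $n$ minus the number of mergers so far. By the martingale strong law, the conditional probabilities that an edge step in $G_k$ causes a merger have Ces\`aro limit $1-F(\rho,\rho)$. Mergers involving a component of size at most $s$ contribute $1-F(T(s),T(s))$ to this limit. Hence, if $\pi_{k,s}$ is the conditional probability of merging two components larger than $s$,
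\begin{equation}\label{eq:ces}
\frac1n\sum_{k\le n}\pi_{k,s}\to F(T(s),T(s))-F(\rho,\rho).
\end{equation}

Fix $0<\eta<\rho$ and call $k$ bad if $L_1(k)\le(\rho-\eta)k$. For large $k$, the components larger than $s$ contain at least $(\rho-\eta/4)k$ vertices. List them by decreasing size. Let $\mathcal A$ be the shortest initial segment with at least $\eta k/4$ vertices, and let $\mathcal B$ be the rest. If $k$ is bad, then $\mathcal A$ has at most $(\rho-\eta/2)k$ vertices, so $\mathcal B$ has at least $\eta k/4$. Given $(i,j)$, a merger occurs if the first $i$ samples fall in $\mathcal A$, the others fall in $\mathcal B$, and ties are broken in the order of sampling. Thus $\pi_{k,s}\ge(\eta/4)^\ell/\ell!$. Letting $s\to\infty$ in \eqref{eq:ces} shows that the bad times have density zero. If $L_1(n)\le(\rho-2\eta)n$, then every $k\in[(1-\eta)n,n]$ is bad, so this happens only finitely often.
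\end{proof}

\section{\emph{A priori} estimates}\label{sec:apriori}

Recall that $\alpha_c=d/(d+1)$, and define
\[
\alpha(x)=2\delta\int_0^xh(T(u))\,du,\qquad \Er=W-\alpha T,\qquad
Y(x)=\sup_{0<u\le x}\Big(\frac ux\Big)^{1/(2d)}uT(u)^d.
\]
The quantity $Y$ will control $\Er$. It changes by a factor of at most $2$ between $x$ and $2x$. Inserting the bound $T(u)^d\le Y(x)u^{-1}(x/u)^{1/(2d)}$ gives
\begin{equation}\label{eq:Y}
\frac1x\int_0^xuT(u)^d\,du+xT(x/2)^d+T(x/2)\int_0^xT(u)^{d-1}du\le CY(x).
\end{equation}
By symmetry, $W(x)=2\delta\int_0^{x/2}F(T(x-u),T(u))\,du$. Hence $\Er=\Er_1+\Er_2$, where
\begin{align*}
\Er_1(x)&=2\delta\int_0^{x/2}\big(T(x-u)-T(x)\big)h(T(u))\,du,\\
\Er_2(x)&=2\delta\int_0^{x/2}Q(T(x-u),T(u))\,du-2\delta T(x)\int_{x/2}^xh(T(u))\,du.
\end{align*}

\begin{lemma}\label{lem:err}
For $X\ge1$,
\begin{equation}\label{eq:L1}
\int_X^{4X}|\Er|\le CX\,T(X/2)Y(X),\qquad W(X)\le CT(X/2)\big(\alpha(X)+Y(X)\big).
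\end{equation}
For $x\ge2X$,
\begin{equation}\label{eq:low}
\frac{W(x)}{T(x)}\ge\alpha(X)-CT(x)\int_0^XT^{d-1}\ge\alpha(X)-CY(X).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:F} and \eqref{eq:Y} give $|\Er_2(x)|\le CT(x/2)Y(x)$, as well as the bound on $W(X)$. For $\Er_1\ge0$ we integrate in $x$ first. For fixed $u\le2X$,
\[
\int_{X\vee2u}^{4X}\big(T(x-u)-T(x)\big)dx\le uT(X/2).
\]
So $\int_X^{4X}\Er_1\le CT(X/2)\int_0^{2X}uT(u)^ddu$, and \eqref{eq:Y} applies. Finally, \eqref{eq:low} follows from $W(x)\ge2\delta\int_0^XF(T(x),T(u))\,du$.
\end{proof}

The next two lemmas are criteria for the presence and the absence of a giant component.

\begin{lemma}\label{lem:super}
Let $0<\eta\le1-\alpha_c$ and $X\ge1$. If $W\ge(\alpha_c+\eta)T$ on $[X,\infty)$, then $\rho>0$ and
\[
d\log\frac1\rho\le\log X+\frac1\eta\log^+\frac{C}{(\delta X)^{1/d}W(X)}.
\]
Consequently, $\rho=0$ implies $\alpha(\infty)\le\alpha_c$.
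\end{lemma}

\begin{proof}
By \eqref{eq:ode}, the derivative of $\log(x^{1/d}W)$ with respect to $\log x$ is $1/\alpha_c-T/W$. This is at least $\eta$ on $[X,\infty)$. On the other hand, \eqref{eq:sigma}, \eqref{eq:unif} and $\sigma\le C\rho^{d+1}$ give $x^{1/d}W(x)\le C\delta^{-1/d}$ for $1\le x\le\rho^{-d}$. These two facts prove the first assertion. If $\rho=0$, the first inequality in \eqref{eq:low} gives $\liminf W/T\ge\alpha(\infty)$, which proves the second.
\end{proof}

\begin{lemma}\label{lem:sub}
For each $\beta\in(0,\alpha_c)$ there is $\eta>0$ with the following property. If $\alpha(X)\le\beta$ and $Y(X)\le\eta$ for some $X\ge1$, then $\rho=0$.
\end{lemma}

\begin{proof}
Constants here may depend on $\beta$. Fix $\theta>1/d$ with $(1+\theta)\beta<1$, and put $X_k=2^kX$. We show by induction that $Y(X_k)\le\eta_1$ and $\alpha(X_k)\le\beta+\eta_1$, where $\eta_1$ is small and $\eta$ is much smaller. Suppose this holds for $k\le n$. Then $\alpha(X_{n+1})\le\beta+C\eta_1$.

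Let $D=\int_X^{X_{n+1}}x^{\theta-1}T(x)\,dx$. By \eqref{eq:ode},
\[
x^{\theta-1}T=(1+\theta)x^{\theta-1}W-(x^\theta W)'.
\]
Integrating, and using $W=\alpha T+\Er$ with \eqref{eq:L1}, we get
\[
D\le CX^\theta T(X/2)+(1+\theta)(\beta+C\eta_1)D+C\eta_1\sum_{k=0}^nX_k^\theta T(X_k/2).
\]
Since $T$ is nonincreasing, the sum is at most $CD+CX^\theta T(X/2)$. For small $\eta_1$ it follows that $D\le CX^\theta T(X/2)$. Using monotonicity again, $x^\theta T(x)\le CX^\theta T(X/2)$ on $[X,X_{n+1}]$. Thus
\[
xT(x)^d\le C\eta\,(X/x)^{d\theta-1}\qquad(X\le x\le X_{n+1}).
\]
This gives $Y(X_{n+1})\le C\eta$ and $\alpha(X_{n+1})\le\beta+C\eta$, which closes the induction. In particular $Y$ is bounded, so $\rho=0$.
\end{proof}

Fix $X$ and let $\delta\to0$. Then $T(s)\le2\delta s\to0$ for $s\ge1$, so $\alpha(X)\to0$ and $Y(X)\to X^{-1/(2d)}$. Lemma~\ref{lem:sub} therefore gives $\rho=0$ for small $\delta$. At $\delta=1$, \eqref{eq:sigma} gives $\sigma\ge1-T(1)>0$. As $\rho$ is continuous and monotone, $\delta_c=\max\{\delta:\rho(\delta)=0\}$ exists and lies in $(0,1)$. Together with Proposition~\ref{prop:lln}, this proves the first sentences of both theorems.

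Since $\alpha(X)$ and $Y(X)$ are continuous in $\delta$, the two lemmas also show that
\begin{equation}\label{eq:alt}
\text{at }\delta=\delta_c:\qquad \alpha(\infty)\le\alpha_c,\quad\text{and}\quad
\inf_{X\ge1}Y(X)>0\ \text{ if }\alpha(\infty)<\alpha_c.
\end{equation}

\section{The case $p_{1m}=0$}\label{sec:finite}

In this section $T$ is the critical profile. By Lemma~\ref{lem:W}, $W\le T$ and $xT(x)^d\le C$. Since $h_0=0$, we have $h(b)\le Cb^{d+1}$. The following lemma proves this case of Theorem~\ref{thm:tail}.

\begin{lemma}\label{lem:crit2}
We have $T(x)\asymp x^{-1/d}$ for $x\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\alpha(\infty)=\alpha_c$. The pairs $(1,j)$ used by the rule have $j\ge m+1$. By the proof of Lemma~\ref{lem:F}, they contribute at least $ah(b)-Ca^2b^d$ to $F(a,b)$ for $a\le b$. The remaining pairs contribute at least $ca^m$. Put $w=xW^d\le xT^d\le C$. Then
\[
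\frac{W(x)}{T(x)}\ge\alpha(x/2)-CT(x)\int_0^xT^d+cxT(x)^d\ge\alpha_c+cw-Cx^{-1/d}\log(2x).
\]
For large $x$ it follows from \eqref{eq:ode} that
\[
x(\log w)'=d+1-d\,T/W\ge cw-Cx^{-1/d}\log(2x).
\]
The last term is integrable against $dx/x$. So $w$ is bounded below, and then $\log w\to\infty$. This is a contradiction.

By \eqref{eq:alt}, $Y(X)\ge c$ for all $X\ge1$. Since $uT(u)^d$ is bounded, there is $u\in[c'X,X]$ with $uT(u)^d\ge c/2$, for some constant $c'>0$. Hence $T(c'X)^d\ge c/(2X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:sigma} and monotonicity in $\delta$, we have $\sigma(\delta_c+\eps)\le\sigma(\delta_c)+\eps=\eps$. Since $\sigma\ge c\rho^m$, this is the upper bound.

For the lower bound, use \eqref{eq:flux} to define probability measures
\[
d\nu_s=\frac{2\delta_c}{T(s)}\,U\,\1\{U\le s<U+V\}\,d\Pr,\qquad s\ge1.
\]
We claim that there are constants $C_0,c_0>0$ such that, for all $s$,
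\begin{equation}\label{eq:nu}
\nu_s\big(r_{(1)}\le C_0T(s)\big)=1,\qquad \nu_s\big(r_{(2)}\le C_0T(s)\big)\ge c_0.
\end{equation}
Under $\nu_s$ we have $\max(U,V)>s/2$, so $r_{(1)}<T(s/2)$. The first claim thus follows from Lemma~\ref{lem:crit2}. For the second we may take $s$ large, since $C_0$ can be increased. Choose $\Lambda$ with $T(s/\Lambda)\ge2T(s)$ for all large $s$, and choose $i$ with $p_{im}>0$. The event that $(R,R')=(r_{(m)},r_{(i)})$ and
\[
r_{(m-1)}<T(s)\le r_{(m)}<2T(s)
\]
has probability at least $cT(s)^m$. On it, $s/\Lambda<U\le s<V$ and $r_{(2)}<2T(s)$. Its $\nu_s$-measure is therefore at least $csT(s)^d\ge c_0$. This proves \eqref{eq:nu}.

Choose $\gamma\in(0,1)$ so small that $(1-\gamma)(1+c_0)C_0^{-\gamma}\ge1$. Then
\begin{equation}\label{eq:gain}
(1-\gamma)\int\sum_{q=1}^\ell r_q^{-\gamma}\,d\nu_s\ge T(s)^{-\gamma}.
\end{equation}
Given $\delta=\delta_c+\eps$, define $\lambda\asymp\eps$ by $\delta(1-\lambda)^\ell=\delta_c$. Let $\Gamma(r)=(1-\lambda)r+\lambda r^{1-\gamma}$ and $S=\Gamma\circ T$. The profile $S$ has quantile function $\phi\circ\Gamma^{-1}$. The variables $\Gamma^{-1}(r_q)$ are independent, with density
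\[
\Gamma'(r)\ge(1-\lambda)\big(1+\lambda(1-\gamma)r^{-\gamma}\big).
\]
Changing variables and applying \eqref{eq:gain}, we obtain
\[
\delta J_s(S)=\frac{\delta}{\delta_c}T(s)\int\prod_{q=1}^\ell\Gamma'(r_q)\,d\nu_s
\ge T(s)\big(1+\lambda T(s)^{-\gamma}\big)\ge S(s).
\]
By Proposition~\ref{prop:comp}, $T^\delta\ge S\ge\lambda T^{1-\gamma}$. Now \eqref{eq:unif} gives
\[
\rho(\delta)\ge x^{-1/d}\big(c\eps x^{\gamma/d}-C\big)\qquad(x\ge1).
\]
Taking $x^{\gamma/d}=2C/(c\eps)$ yields $\rho(\delta)\ge c'\eps^{1/\gamma}$.
\end{proof}

\section{The case $p_{1m}>0$}\label{sec:infinite}

Now $h(b)\asymp b^d$ on $[0,1]$. At $\delta_c$ we have $\int_0^\infty T^d<\infty$ by \eqref{eq:alt}. Monotonicity then gives $xT(x)^d\to0$, so $Y\to0$. Using \eqref{eq:alt} again,
\begin{equation}\label{eq:ac}
\alpha(\infty)=\alpha_c\qquad\text{at }\delta=\delta_c.
\end{equation}

We regard all quantities as functions of $t=\log x\ge0$, and a dot denotes $d/dt$. Put
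\[
\xi=\alpha-\alpha_c,\qquad y=2\delta h_0\alpha_c^{-d}\,xW^d,\qquad
\kappa=\frac{d}{2\alpha_c^2},\qquad I=y-\kappa\xi^2.
\]
Our errors are small only on average. We write $f=O^*(g)$ if $|\int_t^{t'}f|\le Cg(t)$ whenever $t\le t'\le t+1$ and $t$ lies in the range under consideration. If $f=O^*(g)$, $\omega>0$ and $|\dot\omega|\le C\omega$, then integration by parts gives $\omega f=O^*(\omega g)$.

\begin{lemma}\label{lem:flow}
There is $\eps_0>0$ such that the following holds uniformly in $\delta\in[\delta_c,\delta_c+\eps_0]$, on the range where $\alpha\le1$. We have
\begin{equation}\label{eq:comparable}
T\asymp W,\quad |\dot W|\le CW,\quad Y\asymp y\asymp\dot\xi,\quad T\le Cy\le C,\quad |\Er|/W=O^*(y),
\end{equation}
and
\begin{equation}\label{eq:flow}
\dot\xi=y(1+e_1),\qquad \dot y=y(2\kappa\xi+e_2),
\end{equation}
where $|e_1|=O^*(|\xi|+y)$ and $|e_2|=O^*(\xi^2+y)$. If $\zeta$ is small and $|\xi|\le\zeta$ on an interval of length at least $1$, then on that interval
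\begin{equation}\label{eq:osc}
\sup I-\inf I\le C\zeta^3+C\zeta\inf|I|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha(\lambda x)\le\lambda\alpha(x)$ for $\lambda\ge1$, the bounds below persist for an extra unit of time, with different constants. Note also that $\alpha\ge\alpha(1)\ge c$.

We have $F(a,1)\ge\frac12p_{1m}\Pr[r_{(1)}<a]\ge ca$. Hence $W(x)\ge\delta F(T(x),1)\ge cT(x)$, and \eqref{eq:ode} gives $|\dot W|\le CW$. Next, $uT(u)^d\le\int_0^uT^d\le C\alpha(u)$, so $Y\le C$ and $T\le Cx^{-1/d}$. By \eqref{eq:L1}, $W(x)\le CW(2x)\le CT(x)$. Thus $T\asymp W$, and $\dot\xi=2\delta xh(T)\asymp y\le CY$.

By \eqref{eq:ode},
\[
\dot y/y=d+1-d\,T/W.
\]
Choose $\beta<\alpha_c$ with $d+1-d/\beta=-1/(2d)$. By \eqref{eq:ac} we can fix $X$ for which the right side of \eqref{eq:low} exceeds $\beta$ at $\delta_c$. By continuity, it does so on some interval $[\delta_c,\delta_c+\eps_0]$. Then $x^{1/(2d)}y$ is nondecreasing for $x\ge2X$, while $y\asymp1$ for $1\le x\le2X$. It follows that $Y\le Cy$ and $y\ge cx^{-1/(2d)}\ge cT$. Now \eqref{eq:L1} gives $|\Er|/W=O^*(y)$, which completes \eqref{eq:comparable}.

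The ratio $\Er/W$ is bounded, and $T/W=(1-\Er/W)/\alpha$. Therefore
\[
\frac{\dot y}y=d+1-\frac d\alpha+O\Big(\frac{|\Er|}W\Big),\qquad
\frac{\dot\xi}y=\Big(\frac{\alpha_c}\alpha\Big)^d\Big(1+O\Big(\frac{|\Er|}W+T\Big)\Big).
\]
As $d+1-d/\alpha=2\kappa\xi+O(\xi^2)$, this proves \eqref{eq:flow}.

Finally, $|\dot I|=y|e_2-2\kappa\xi e_1|=O^*(y(\xi^2+y))$. Both $y$ and $\xi^2+y$ change by bounded factors in unit time, and $y\asymp\dot\xi$. So on an interval of length at least $1$, the total variation of $I$ is at most
\[
C\int(\xi^2+y)\,d\xi\le C\zeta\big(\zeta^2+\sup|I|\big).
\]
For small $\zeta$ this implies \eqref{eq:osc}.
\end{proof}

\begin{lemma}\label{lem:crit1}
At $\delta=\delta_c$ and for $t\ge1$,
\[
\xi=-\frac{1+O(t^{-1/2})}{\kappa t},\qquad y=\frac{1+O(t^{-1/2})}{\kappa t^2},\qquad I=O(t^{-3}).
\]
Moreover $T/W\to1/\alpha_c$.
\end{lemma}

\begin{proof}
Here $\xi<0$, $\xi\uparrow0$ and $y\to0$, so $I\to0$. Applying \eqref{eq:osc} on $[t,\infty)$ gives $I=O(|\xi|^3)$. Thus $y=\kappa\xi^2(1+O(|\xi|))$, and by \eqref{eq:flow} the derivative of $-1/\xi$ is $\kappa+O^*(|\xi|)$. This gives first $-1/\xi\sim\kappa t$, and then $-1/\xi=\kappa t+O(\log t)$. The three estimates follow.

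By \eqref{eq:comparable}, $\int_t^{t+1}|\alpha T/W-1|\to0$. Since $T$ is monotone and $\log W$ is Lipschitz in $t$, the convergence $\alpha T/W\to1$ holds pointwise.
\end{proof}

It follows that $2\delta_ch_0xT^d\sim1/(\kappa\log^2x)$, which completes the proof of Theorem~\ref{thm:tail}.

We now move off the critical point. From here on, plain symbols refer to $\delta_c$ and symbols with a tilde refer to $\tilde\delta=\delta_c+\eps$.

\begin{proposition}\label{prop:trans}
Let $t_1=\eps^{-2/5}$. There is $B\in(0,\infty)$ such that, as $\eps\downarrow0$,
\[
\tilde\xi(t_1)\sim-\frac1{\kappa t_1},\qquad \tilde I(t_1)\sim B\eps.
\]
\end{proposition}

\begin{proof}
Define
\[
\Delta=\tilde T-T,\quad Z=\tilde W-W,\quad z=\frac ZW,\quad z^*(t)=\max_{[0,t]}z,\quad
v=\frac{\tilde\alpha-\alpha}{\alpha_c^2}.
\]
Proposition~\ref{prop:comp} gives $\Delta\ge0$. Hence $z\ge\eps/\delta_c$, and $v$ is nondecreasing with $v\ge c\eps$.

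\emph{Step 1: pointwise bounds.} For integers $s\ge1$,
\[
Z(s+1)\ge2\delta_c\big(F(\tilde T(s),1)-F(T(s),1)\big)\ge c\Delta(s),
\]
where we evaluate at $x=s+1$ and $x=s$. The last inequality uses $\partial_aF(a,1)\ge c(1-a)^{\ell-1}$ and $\tilde T(s)\le T^1(1)<1$. Since $\dot Z=Z-\Delta$, the ratio $Z/x$ is nonincreasing. So $\Delta\le CZ$ for all $x\ge1$, and
\begin{equation}\label{eq:pt}
\Delta\le CzT,\qquad \dot z=\frac{zT-\Delta}W,\qquad |\dot z|\le Cz.
\end{equation}
At $t=0$ we have $z=\eps/\delta_c$, so $z\asymp v\asymp\eps$ on bounded time intervals. In Steps 2--4 we work on the range where $z^*\le\eta$, for a small constant $\eta$. There $\tilde T\le CT$ and $\dot v=O(yz)$.

\emph{Step 2: the error term.} We claim that
\begin{equation}\label{eq:dE}
(\tilde\Er-\Er)/W=O^*(yz^*).
\end{equation}
Passing from $\delta_c$ to $\tilde\delta$ multiplies each monomial in $\Er_2$ by $1+O(z^*)$. So \eqref{eq:Y} gives $|\tilde\Er_2-\Er_2|\le Cz^*yW$. Next,
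\begin{align*}
\tilde\Er_1(x)-\Er_1(x)
&=2\int_0^{x/2}\big(\tilde T(x-u)-\tilde T(x)\big)\big(\tilde\delta h(\tilde T(u))-\delta_ch(T(u))\big)du\\
&\quad+2\delta_c\int_0^{x/2}\big(\Delta(x-u)-\Delta(x)\big)h(T(u))\,du.
\end{align*}
Integrate over $x$ in a subinterval of $[X,eX]$, with $u$ fixed first. As in Lemma~\ref{lem:err}, only two boundary strips of length $u$ survive. The difference of $\tilde T$ thus contributes $O(uT(X))$, and that of $\Delta$ contributes $O(uz^*T(X))$. The remaining factors are $O(z^*T(u)^d)$ and $O(T(u)^d)$ respectively. By \eqref{eq:Y}, the total is $O(XT(X)yz^*)$. This proves \eqref{eq:dE}.

\emph{Step 3: the linearized flow.} Subtracting the identities $W=\alpha T+\Er$ for the two profiles gives
\begin{equation}\label{eq:diff}
\alpha\Delta=Z-\alpha_c^2v\tilde T-(\tilde\Er-\Er).
\end{equation}
With \eqref{eq:pt}, this yields
\[
\alpha\dot z=\big(\alpha_c^2v\tilde T-z\Er+\tilde\Er-\Er\big)/W.
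\]
Also $\tilde T/W=1/\alpha+O(|\Er|/W+z)$. By \eqref{eq:comparable}, \eqref{eq:dE} and Lemma~\ref{lem:crit1}, for $t\ge1$,
\begin{equation}\label{eq:z}
\dot z=v+O^*\big(v/t+vz^*+z^*/t^2\big).
\end{equation}

For $v$, the mean value theorem and $T\le Cy$ give
\begin{align*}
\alpha_c^2\dot v&=2x\big(\tilde\delta h(\tilde T)-\delta_ch(T)\big)
=2\delta_ch_0d\,xT^{d-1}\Delta+O(\eps y+yz^2+y^2z)\\
&=d\,y\Big(\frac{\alpha_c}\alpha\Big)^d\frac{\alpha\Delta}W+O\Big(\eps y+yz^2+y^2z+yz\frac{|\Er|}W\Big).
\end{align*}
By \eqref{eq:dE} and \eqref{eq:diff}, $\alpha\Delta/W=z+O^*(v+yz^*)$. By Lemma~\ref{lem:crit1},
\[
d\,y(\alpha_c/\alpha)^d=2\alpha_c^2t^{-2}\big(1+O(t^{-1/2})\big).
\]
Since $\eps\le Cv$, we conclude that
\begin{equation}\label{eq:v}
\dot v=2z/t^2+O^*\big(v/t^2+z^*/t^{5/2}+(z^*)^2/t^2\big).
\end{equation}

\emph{Step 4: $z^*\le Cz$.} Let $t_0$ be a large constant and let $t_0\le t'\le t-1$. Divide $[t',t]$ into intervals with lengths between $1/2$ and $1$. Since $v$ is nondecreasing, its integral over each of them dominates the first two errors in \eqref{eq:z}, provided $t_0$ is large and $\eta$ is small. Therefore
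\[
z(t)\ge z(t')-Cz^*(t)/t_0\ge z(t')-z^*(t)/2.
\]
Now let $t'$ maximize $z$ on $[0,t]$. If $t_0\le t'\le t-1$, the last display gives the claim. If $t'>t-1$, it follows from $|\dot z|\le Cz$. If $t'<t_0$, then $z^*(t)\le C\eps\le Cz(t)$.

\emph{Step 5: an almost conserved quantity.} Let $H=z/t^2+v/t$ for $t\ge1$. The main terms of \eqref{eq:z} and \eqref{eq:v} cancel in $\dot H$. Both summands of $H$ are positive, so $z^*\le CHt^2$ and $v\le Ht$. Hence, while $z^*\le\eta$,
\[
\dot H=O^*\big(Ht^{-3/2}+H^2t\big).
\]
Fix a large constant $\Lambda$, and consider the times up to $t_1$ before $H$ first exceeds $\Lambda\eps$. For small $\eps$ we have $z^*\le\Lambda\eps^{1/5}\le\eta$ there. Summing over unit intervals, and increasing $t_0$ if necessary, gives
\begin{equation}\label{eq:H}
|\log H(t')-\log H(t)|\le C\big(t^{-1/2}+\Lambda\eps^{1/5}\big)\qquad(t_0\le t\le t'),
\end{equation}
with $C$ and $t_0$ independent of $\Lambda$. Since $H\asymp\eps$ on $[1,t_0]$, we can choose $\Lambda$ so that, for small $\eps$, the bound $\Lambda\eps$ is not reached by time $t_1$. Thus \eqref{eq:H} holds up to $t_1$.

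For fixed $t$, smoothness in $\delta$ shows that $H(t)/\eps$ has a finite limit $H_0(t)$. It is positive because $z\ge\eps/\delta_c$. By \eqref{eq:H}, $\log H_0(t)$ is Cauchy as $t\to\infty$, so $H_0(t)\to H_\infty\in(0,\infty)$. Applying \eqref{eq:H} once more, $H(t_1)\sim H_\infty\eps$.

\emph{Step 6: conclusion.} At time $t_1$ we have $z=O(\eps^{1/5})$ and $v=O(\eps^{3/5})=o(1/t_1)$. This proves the claim about $\tilde\xi$. Since $\tilde y=y(1+z)^d\tilde\delta/\delta_c$, Lemma~\ref{lem:crit1} gives, at time $t_1$,
\[
\tilde I-I=d\,yz-2\kappa\xi\alpha_c^2v+o(\eps)=2\alpha_c^2H+o(\eps).
\]
As $I(t_1)=O(\eps^{6/5})$, the proposition holds with $B=2\alpha_c^2H_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\zeta=\eps^{2/5}$. Since $\tilde\rho>0$, we have $\tilde\alpha\to\infty$, so there is a time $t_2$ with $\tilde\xi(t_2)=\zeta$. As $\kappa\ge2$, Proposition~\ref{prop:trans} shows that $t_2>t_1$ and $|\tilde\xi|\le\zeta$ on $[t_1,t_2]$. Also $\tilde y(t_1)=O(\zeta^2)$, so $t_2\ge t_1+1$ by \eqref{eq:comparable}. Now \eqref{eq:osc} gives $\tilde I=(B+o(1))\eps$ throughout $[t_1,t_2]$. That is,
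\[
\tilde y=(1+o(1))\big(\kappa\tilde\xi^2+B\eps\big)
\]
uniformly on this interval. Insert this into the first equation of \eqref{eq:flow}, where $|e_1|=O^*(\zeta)$. Since $\zeta/\sqrt\eps\to\infty$,
\[
t_2-t_1\sim\int_{\tilde\xi(t_1)}^{\zeta}\frac{du}{\kappa u^2+B\eps}\sim\frac\pi{\sqrt{\kappa B\eps}}.
\]
As $t_1=o(\eps^{-1/2})$, the same asymptotics hold for $t_2$.

Put $X=e^{t_2}$. At this scale $\tilde Y\asymp\tilde y\asymp\zeta^2$. Thus $\tilde\rho\le\tilde T(X)\le CX^{-1/d}$, which gives $d\log(1/\tilde\rho)\ge t_2-C$. In the other direction, \eqref{eq:low} gives $\tilde W\ge(\alpha_c+\zeta/2)\tilde T$ on $[2X,\infty)$, and $X\tilde W(2X)^d\asymp\zeta^2$. By Lemma~\ref{lem:super},
\[
d\log(1/\tilde\rho)\le t_2+C\zeta^{-1}\log(1/\zeta)=t_2+o(\eps^{-1/2}).
\]
The theorem follows with $A=\pi/(d\sqrt{\kappa B})$.
\end{proof}

\end{document}
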